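\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{main}{Main Theorem}
\newtheorem*{thmB}{Theorem 2.3}
\newtheorem*{thmC}{Theorem 2.4}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{qn}[thm]{Question}
\newtheorem*{rem}{Remark}
\newtheorem*{nota}{Notation and Convention}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Cl}{Cl}
\title{The flipping surfaces of terminal fourfold flips}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14E30; Secondary 14J35, 14L30}

\begin{document}

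\begin{abstract}
We prove that a surface is birational to a component of the flipping locus of a terminal $4$-fold flip if and only if it is ruled. A curve with a map of degree $k$ to $\PP^1$ occurs as the base of the ruling on a $4$-fold of index $k$ with a single cyclic quotient singularity. This flip is a step of a minimal model program of a smooth projective $4$-fold. We also show that a terminal $4$-fold of index two can have a flip of any index, and that flipping loci of Gorenstein terminal varieties need not be rationally connected from dimension five on.
\end{abstract}

\maketitle

\section{Introduction}

Flips are the steps of the Minimal Model Program (MMP) whose geometry is least understood. We use the following terms.

\begin{defn}
Let $X$ be a variety with only terminal singularities. A projective birational morphism $f\colon X\to Y$ onto a normal variety is a \emph{flipping contraction} if
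\begin{enumerate}
\item its exceptional locus $E$ has codimension at least $2$;
\item $\rho(X/Y)=1$;
\item $-K_X$ is $f$-ample.
\end{enumerate}
Its \emph{flip} is the small projective birational morphism $f^+\colon X^+\to Y$ from a normal variety such that $K_{X^+}$ is $\mathbb Q$-Cartier and $f^+$-ample. We call $E$ the \emph{flipping locus}, and the exceptional locus $E^+$ of $f^+$ the \emph{flipped locus}.
\end{defn}

Flips exist in dimension $4$ by Shokurov \cite{S} and in every dimension by \cite{BCHM}. Terminal $4$-fold flips terminate by \cite[Theorem 5-1-15]{KMM}; for recent work in higher dimension see \cite{H} and \cite{J}. For terminal $4$-folds it remains to describe the flips, as Koll\'ar and Mori \cite{KM1} did for $3$-folds. The first result is due to Kawamata.

\begin{thm}[\cite{Kaw1}]
If $X$ is a smooth $4$-fold, then every connected component of $E$ is $\PP^2$ with normal bundle $\OO(-1)\oplus\OO(-1)$.
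\end{thm}

Kachi \cite{Kac} studied isolated complete intersection singularities. Takagi, using the work of Andreatta and Wi\'sniewski \cite{AW}, treated all Gorenstein terminal $4$-folds.

\begin{thm}[{\cite[Theorem 1.2, Corollary 2.3]{T}}]\label{takagi}
Let $f$ be a flipping contraction of a Gorenstein terminal $4$-fold, considered over an analytic germ. Then
\begin{enumerate}
\item every component of $E$ is $\PP^2$ or a cone over a rational normal curve;
\item $X^+$ is Gorenstein;
\item $E^+$ is a curve with as many components as $E$, and both are irreducible if $X$ is analytically $\mathbb Q$-factorial along $E$.
\end{enumerate}
\end{thm}

In all these cases, and in dimension $3$, the components of $E$ are rational. In general they are uniruled by \cite{Kaw2}. Our main result says that on terminal $4$-folds there is no other birational restriction.

\begin{main}[See Corollary 2.2]
A projective surface is birational to a component of the flipping locus of a terminal $4$-fold flip if and only if it is birational to $C\times\PP^1$ for a curve $C$.

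More precisely, let $C$ be a smooth projective curve with a morphism of degree $k$ to $\PP^1$. Then there is a flipping contraction of a projective terminal $4$-fold $X$ such that
\begin{enumerate}
\item $X$ has exactly one singular point, and it is a cyclic quotient singularity of index $k$;
\item $E$ is birational to $C\times\PP^1$, and $E^+\simeq\PP^1$;
\item the flip is a step of an MMP which starts from a smooth projective $4$-fold.
\end{enumerate}
\end{main}

So index one allows only rational surfaces, while index two already allows ruled surfaces over all hyperelliptic curves. The second assertion of Theorem \ref{takagi} also fails without bound at index two.

\begin{thmB}
For every $p\ge2$ there is a flip of a $\mathbb Q$-factorial terminal $4$-fold $X$ of index $2$ such that $E$ is a quadric cone, $E^+\simeq\PP^1$, and $X^+$ has index $p$.
\end{thmB}

The third assertion fails in Example \ref{lines}. If we keep the Gorenstein condition and raise the dimension, we find the following.

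\begin{thmC}
Let $T$ be a hyperelliptic curve if $n=5$, and any variety of dimension $n-5$ if $n\ge 6$. Then there is a flipping contraction of a $\mathbb Q$-factorial Gorenstein terminal $n$-fold which maps $E$ to a point, with $E$ birational to $T\times\PP^2$.
\end{thmC}

We construct these flips as variations of $\C^*$-quotients, following Reid \cite{R} and Thaddeus \cite{Th}. The varieties acted on are hypersurfaces $uw=g(t)$. Equations of this shape occur in Brown's work on $3$-fold flips \cite{B}, which is the closest earlier construction. The point here is Proposition \ref{terminal}: as soon as three of the variables $t_i$ have weights $1,-1,\pm1$, the quotients are terminal for every irreducible $g$ and all other weights. We are then free to put any curve into $g$.

The scope of these results is limited. They determine the birational types of flipping surfaces, but they do not classify terminal $4$-fold flips, and they do not bear on termination. We also could not decide whether the index bounds the gonality of $C$ (Question \ref{question}).

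\begin{nota}\
\begin{enumerate}
\item We work over $\C$, in the algebraic category unless stated otherwise.
\item For a prime divisor $G$ over $X$, we write $a(G,X)$ for the \emph{log} discrepancy. Thus $X$ is terminal if $a(G,X)>1$ for all exceptional $G$.
\item The \emph{index} of $X$ is the least $k>0$ such that $kK_X$ is Cartier.
\item $\frac1r(a_1,\dots,a_n)$ is the quotient of $\C^n$ by $\mu_r$ acting with weights $a_i$.
\end{enumerate}
\end{nota}

\section{Preliminaries}

We consider the following object, which we call $(*)$.

\medskip
\noindent$(*)$\quad Let $\C^*$ act on $\C^{n+2}$ with nonzero weights on all the coordinates $t_1,\dots,t_n,u,w$. Let $g\in\C[t_1,\dots,t_n]$ be irreducible with $g(0)=0$, and assume that $uw-g$ is homogeneous. Put
\[
A=\C[t_1,\dots,t_n,u,w]/(uw-g)=\bigoplus_{j\in\mathbb Z}A_j,\qquad V=\Spec A .
\]
Let $V_+\subset V$ be the set where all coordinates of negative weight vanish, and $V_-\subset V$ the set where all coordinates of positive weight vanish. We assume:
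\begin{enumerate}
\item[(a)] after reordering, $t_1,t_2,t_3$ have weights $1,-1,\pm1$;
\item[(b)] the sum $\chi$ of the weights of $t_1,\dots,t_n$ is positive;
\item[(c)] $2\le\dim V_\pm\le n-1$.
\end{enumerate}
Finally we put
\[
X=(V\setminus V_-)/\C^*,\qquad X^+=(V\setminus V_+)/\C^*,\qquad Y=\Spec A_0 .
\]

The first lemma is well known (cf.\ the discussion of $cA$ singularities in \cite{Ko}). We include the proof.

\begin{lem}\label{cone}
In the situation $(*)$:
\begin{enumerate}
\item $A$ is a unique factorization domain, and its units are constant;
\item $\omega_V$ is generated by a form of weight $\chi$;
\item $(V,\operatorname{div}(t_1\cdots t_n))$ is log canonical;
\item $V$ is terminal.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The polynomial $uw-g$ is irreducible, so $A$ is a domain. The element $u$ is prime because $A/(u)=\C[t,w]/(g)$, and $A[u^{-1}]=\C[t,u,u^{-1}]$. Hence $A$ is factorial by Nagata's criterion. A unit of $A$ has the form $cu^j$, and $j=0$ since $u$ is prime.

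(2) By the Poincar\'e residue, $\omega_V$ is generated by
\[
\Omega=\frac{du}{u}\wedge dt_1\wedge\dots\wedge dt_n .
\]

(3) Let $G$ be a prime divisor over $V$. A wedge product of forms $dh/h$, with $h$ rational functions, has at most a simple pole along $G$. The form $\Omega/(t_1\cdots t_n)$ is such a product. Therefore
\begin{equation}\tag{1.1.1}
a(G,V)=1+\ord_G\Omega\ \ge\ \sum_{i=1}^n\ord_G t_i .
\end{equation}

(4) Let $G$ be exceptional. We may assume that its center lies in
\[
\Sing V=\{u=w=0,\ g=dg=0\}.
\]
Let $Z\subset\C^n$ be the image of the center under the projection to the $t$-coordinates. Since $g$ is reduced, $Z$ has codimension at least $2$. Choose local coordinates $s_1,\dots,s_n$ on $\C^n$ at a general point of $Z$ such that $s_1$ and $s_2$ vanish on $Z$. Near this point $dt_1\wedge\dots\wedge dt_n$ is a unit times $ds_1\wedge\dots\wedge ds_n$. So (1.1.1) holds with $s_i$ in place of $t_i$, and $a(G,V)\ge2$.
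\end{proof}

\begin{prop}\label{git}
In the situation $(*)$:
\begin{enumerate}
\item the natural maps $f\colon X\to Y$ and $f^+\colon X^+\to Y$ are small projective birational morphisms of normal $n$-folds. Their exceptional loci are
\[
E=(V_+\setminus0)/\C^*,\qquad E^+=(V_-\setminus 0)/\C^*,
\]
and both are mapped to the image $P\in Y$ of the origin;
\item $\Cl X=\Cl X^+\simeq\mathbb Z$ is generated by $\OO(1)$, where $\OO(j)$ is the sheaf of functions of weight $j$. The canonical class is $\OO(-\chi)$;
\item if $v\in V$ has stabilizer $\mu_c$, then $\OO(j)$ is invertible at the image of $v$ in $X$ or $X^+$ if and only if $c$ divides $j$. In particular the index at that point is $c/\gcd(c,\chi)$;
\item $X$ and $X^+$ are $\mathbb Q$-factorial, $\rho(X/Y)=1$, $-K_X$ is $f$-ample, and $K_{X^+}$ is $f^+$-ample.
\end{enumerate}
\end{prop}

\begin{proof}
(1) We have $X=\Proj\bigoplus_{j\ge0}A_j$ and $X^+=\Proj\bigoplus_{j\ge0}A_{-j}$, so both are normal and projective over $Y$. A point outside $V_+\cup V_-$ has nonzero coordinates of both signs, hence a closed orbit and a finite stabilizer. The orbit closure of any other point contains the origin. Thus $Y\setminus P$ is the geometric quotient of $V\setminus(V_+\cup V_-)$, and $f$ and $f^+$ are isomorphisms over it. Since $V_+\cap V_-=\{0\}$, the fibers over $P$ are $E$ and $E^+$. By (c) their dimensions lie between $1$ and $n-2$.

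(2) By (a) the action is free outside $\{t_1=t_2=0\}$. This set has codimension $2$ in $V$, because all fibers of $V\to\C^n$ are curves. Remove it from $V$, together with $V_\pm$ and $\Sing V$, and call the rest $V^\circ$. Then $V^\circ$ is a principal $\C^*$-bundle over a smooth open set $X^\circ$, whose complement has codimension at least $2$ in both $X$ and $X^+$.

So the class group is the group of linearized line bundles on $V^\circ$. By Lemma \ref{cone} (1), this is the character group of $\C^*$. The pull back of $\omega_{X^\circ}$ is equivariantly isomorphic to $\omega_{V^\circ}$. Its invariant sections are the forms $h\Omega$ with $h$ of weight $-\chi$.

(3) The number $c$ is the greatest common divisor of the weights of the nonzero coordinates of $v$. If $c$ divides $j$, a Laurent monomial in these coordinates generates $\OO(j)$. Conversely, a local generator $h$ of $\OO(j)$ has no zero on $V^\circ$ near $v$. Since $V$ is normal, $h(v)\ne0$. Then $h(v)=\zeta^jh(v)$ for all $\zeta\in\mu_c$, so $c$ divides $j$.

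(4) This follows from (1)--(3) and (b), because $\OO(1)$ is $f$-ample on $X$ and $\OO(-1)$ is $f^+$-ample on $X^+$.
\end{proof}

\begin{prop}\label{terminal}
In the situation $(*)$, $X$ and $X^+$ are terminal. Hence $f$ is a flipping contraction and $f^+$ is its flip.
\end{prop}

\begin{proof}
The argument is the same for $X$ and $X^+$, so we treat $X$. Let $s$ be a coordinate of weight $c>0$ and put $S=V\cap\{s=1\}$. The quotients $S/\mu_c$ form an open cover of $X$.

The action map $\C^*\times S\to V$ is \'etale. So Lemma \ref{cone} shows that $S$ is terminal and that $(S,\operatorname{div}(t_1t_2t_3))$ is log canonical. The group $\mu_c$ acts freely in codimension $1$ on $S$, by the proof of Proposition \ref{git} (2). After passing to a connected component and its stabilizer, we may assume that $S$ is irreducible.

Let $G$ be an exceptional prime divisor over $S/\mu_c$. Let $\widetilde G$ be a prime divisor over $S$ which lies above $G$, with ramification index $e$. Then $\widetilde G$ is exceptional, and the ramification formula gives
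\[
a(G,X)=\frac1e\,a(\widetilde G,S)
\]
(see the proof of \cite[Proposition 5.20]{KM2}). If $e=1$, we are done because $S$ is terminal.

Assume $e>1$. The inertia group of $\widetilde G$ is $\mu_e$. It acts trivially on the residue field of the valuation ring and faithfully on $\mathfrak m/\mathfrak m^2$. Hence there is an integer $\sigma$ prime to $e$ such that
\[
\ord_{\widetilde G}h\equiv\sigma j\pmod e
\]
for every nonzero function $h$ of weight $j$. By (a), the orders of $t_1,t_2,t_3$ are non-negative integers congruent to $\sigma,-\sigma,\pm\sigma$. The first two are positive and their sum is divisible by $e$, and the third is positive. Therefore
\[
a(\widetilde G,S)\ \ge\ \ord_{\widetilde G}(t_1t_2t_3)\ \ge\ e+1,
\]
and $a(G,X)>1$.
\end{proof}

\begin{prop}\label{global}
In the situation $(*)$, assume that $Y\setminus P$ is smooth. Then $f$ extends to a flipping contraction $\bar f\colon\bar X\to\bar Y$ of projective varieties with the same flipping locus, where $\bar X$ is smooth outside $E$. The flip of $\bar f$ is a step of an MMP which starts from a smooth projective variety.
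\end{prop}

\begin{proof}
By resolution of singularities, there is a projective compactification $\bar Y$ of $Y$ which is smooth outside $P$. Let $D$ be the closure of a Weil divisor on $Y$ in the class $\OO(1)$, and put
\[
\bar X=\Proj_{\bar Y}\bigoplus_{j\ge0}\OO_{\bar Y}(jD).
\]
This is $X$ over $Y$, and it is isomorphic to $\bar Y$ away from $P$. So $\bar X$ is projective, $\mathbb Q$-factorial and terminal. Every divisor on $\bar X$ restricts on $X$ to a multiple of $\OO(1)$, so $\rho(\bar X/\bar Y)=1$.

Take a projective resolution $W\to\bar X$ and run a $K_W$-MMP over $\bar X$ with scaling. By \cite{BCHM} it ends with a model $W'\to\bar X$ such that $K_{W'}$ is relatively nef. Since $\bar X$ is terminal, the negativity lemma shows that $W'\to\bar X$ is small. Since $\bar X$ is $\mathbb Q$-factorial, it is an isomorphism.

An extremal ray over the projective variety $\bar X$ is extremal in the whole cone of curves. So these steps belong to an MMP of $W$, and we may continue it with the flip of $\bar f$.
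\end{proof}

\section{Proof of the main Theorem}

\begin{thm}\label{cones}
Let $k,m,b$ be positive integers with $\gcd(m,b)=1$, and put $r=km+b$. Let
\[
\Gamma=\{g_0(x_1,x_2,x_3)=0\}\subset\PP(1,1,m)
\]
be a reduced curve of degree $km$ which does not pass through $(0:0:1)$. Then there is a flipping contraction of a projective terminal $4$-fold $X$ such that
\begin{enumerate}
\item $E$ is the cone $\{g_0=0\}\subset\PP(1,1,m,r)$ over $\Gamma$, and $E^+\simeq\PP^1$;
\item $X$ is singular only at the vertex of $E$, where it has type $\frac1r(1,1,m,-1)$;
\item the index of $X$ is $r/\gcd(r,m+1)$;
\item the flip is a step of an MMP which starts from a smooth projective $4$-fold.
\end{enumerate}
\end{thm}

\begin{proof}
We may assume that $g_0(0,0,x_3)=x_3^k$. Choose a linear form $l(x_1,x_2)\neq0$ which vanishes at none of the finitely many singular points of $\Gamma$. Take the weights and the equation
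\[
\begin{array}{cccc|cc}
x_1&x_2&x_3&y&u&w\\ \hline
1&1&m&-1&-b&r
\end{array}
\qquad\qquad
uw=g:=g_0+y\,l^{km+1}.
\]
Both sides have weight $km$. The polynomial $g$ is linear in $y$ with coprime coefficients, so it is irreducible. Condition (a) holds, and $\chi=m+1$. Furthermore
\[
V_+=\{y=u=g_0=0\},\qquad V_-=\{x_1=x_2=x_3=w=0\}
\]
have dimensions $3$ and $2$. So we are in the situation $(*)$ with $n=4$. By Propositions \ref{git} and \ref{terminal}, we obtain a terminal flip with $E$ as in (1) and $E^+=\PP(1,b)\simeq\PP^1$.

\medskip
\noindent\textbf{Claim.} \emph{$V$ is smooth outside $V_-$.}

At a singular point we have $u=w=0$ and $g=dg=0$. From $\partial g/\partial y=0$ we get $l=0$. Since $km+1\ge2$, it follows that $g_0=dg_0=0$. If $(x_1,x_2,x_3)\neq0$, this gives a singular point of $\Gamma$ on $\{l=0\}$, contrary to the choice of $l$. The Claim is proved.

\medskip
On the slice $\{w=1\}$ we can eliminate $u$. So the chart $\{w\ne0\}$ of $X$ is $\frac1r(1,1,m,-1)$, with coordinates $x_1,x_2,x_3,y$. Its origin is the vertex of $E$. This is the only singular point of the chart, because $\gcd(m,r)=\gcd(m,b)=1$.

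Now take a point of $V\setminus V_-$ with $w=0$. If $x_1=x_2=0$, the equation gives $x_3^k=0$, and the point would lie in $V_-$. So $(x_1,x_2)\neq0$, and the stabilizer is trivial. By the Claim, $X$ is smooth at the image. This proves (2), and (3) follows from Proposition \ref{git} (3).

By (2), $Y\setminus P\simeq X\setminus E$ is smooth. We replace $X$ by the variety $\bar X$ of Proposition \ref{global} and obtain (4).
\end{proof}

\begin{cor}
The Main Theorem holds.
\end{cor}

\begin{proof}
Every component of a flipping locus is covered by rational curves \cite[Theorem 1]{Kaw2}, and a uniruled surface is birational to $C\times\PP^1$ for some curve $C$. So it suffices to prove the second part.

Let $C\to\PP^1$ have degree $k$, and let $\tau$ be the affine coordinate on $\PP^1$. Choose a primitive element $z$ of $\C(C)$ over $\C(\tau)$ which is integral over $\C[\tau]$. Its minimal polynomial is
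\[
z^k+p_1(\tau)z^{k-1}+\dots+p_k(\tau),\qquad p_j\in\C[\tau].
\]
Choose $m\geq 1$ prime to $k$ such that $\deg p_j\le jm$ for all $j$, and put
\[
g_0=x_3^k+\sum_{j=1}^k x_1^{jm}\,p_j(x_2/x_1)\,x_3^{k-j}.
\]
This polynomial is not divisible by $x_1$, and it is irreducible for $x_1=1$. Hence it defines an integral curve $\Gamma\subset\PP(1,1,m)$ birational to $C$, and $\Gamma$ does not contain $(0:0:1)$.

Apply Theorem \ref{cones} with $b=k$. Then $r=k(m+1)$, so the index is $k$. The open subset $\{x_1\ne0\}$ of $E$ is $(\Gamma\cap\{x_1\neq0\})\times\C$. So $E$ is birational to $C\times\PP^1$.
\end{proof}

\begin{thm}\label{jump}
For every $p\ge2$ there is a flip of a $\mathbb Q$-factorial terminal $4$-fold $X$ of index $2$ such that $E$ is a quadric cone, $E^+\simeq\PP^1$, and $X^+$ has index $p$.
\end{thm}

\begin{proof}
Take
\[
\begin{array}{cccc|cc}
x_1&x_2&y_1&y_2&u&w\\ \hline
1&2&-1&-1&-p&1
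\end{array}
\qquad\qquad
uw=y_1^{p-1}+x_1y_2^{p}.
\]
Both sides have weight $1-p$, and the right side is irreducible. Condition (a) holds, and $\chi=1$. The set $V_+$ is the $(x_1,x_2,w)$-space, and $V_-$ is the $(y_2,u)$-plane. So we are in the situation $(*)$, with $E=\PP(1,2,1)$ and $E^+=\PP(1,p)$.

On $V\setminus V_-$ the stabilizers have order at most $2$, and the order is $2$ on the $x_2$-axis. On $V\setminus V_+$ their orders divide $p$, and the order is $p$ on the $u$-axis. We conclude by Proposition \ref{git} (3).
\end{proof}

\begin{rem}
This cannot happen for terminal $3$-folds. A point of index $p>1$ on $E^+$ is the center of a divisor of discrepancy $1/p$ by \cite{Kaw3}. On $X$ this divisor has a smaller positive discrepancy. So some point of $E$ has index greater than $p$.
\end{rem}

\begin{thm}
Let $T$ be a hyperelliptic curve if $n=5$, and any variety of dimension $n-5$ if $n\ge 6$. Then there is a flipping contraction of a $\mathbb Q$-factorial Gorenstein terminal $n$-fold which maps $E$ to a point, with $E$ birational to $T\times\PP^2$.
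\end{thm}

\begin{proof}
First let $n=5$ and let $T$ have genus $m-1$. Write
\[
T=\{x_3^2=q(x_1,x_2)\}\subset\PP(1,1,m),\qquad \deg q=2m,
\]
and take
\[
\begin{array}{ccccc|cc}
x_1&x_2&x_3&y&z&u&w\\ \hline
1&1&m&-1&m+1&-2&2m+2
\end{array}
\qquad
uw=x_3^2-q .
\]
Here $\chi=2m+2$, $\dim V_+=4$ and $\dim V_-=2$, so $(*)$ holds.

A point of $V\setminus V_-$ with nontrivial stabilizer has $x_1=x_2=0$, hence $uw=x_3^2$. So $z\ne0$ or $w\ne0$, and the order of the stabilizer divides $\chi$. By Proposition \ref{git} (3), $K_X$ is Cartier. Terminal singularities are Cohen--Macaulay, so $X$ is Gorenstein. On $\{x_1\ne0\}$, the locus $E$ is the product of an open subset of $T$ with the $(z,w)$-plane.

Now let $n\ge6$ and put $h=n-3$. The variety $T$ is birational to an integral hypersurface $\{g=0\}\subset\PP^{h-1}$ of some degree $d$, which we may assume is not $\{x_1=0\}$. Take
\[
\begin{array}{cccccc|cc}
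x_1&\cdots&x_h&y_1&y_2&z&u&w\\ \hline
1&\cdots&1&-1&1-h&d+1&-1&d+1
\end{array}
\qquad
uw=g(x).
\]
Here $\chi=d+1$, $\dim V_+=n-2$ and $\dim V_-=3$, so $(*)$ holds. All the positive weights divide $\chi$, so $X$ is Gorenstein. On $\{x_1\ne0\}$, the locus $E$ is again the product of an open subset of $T$ with the $(z,w)$-plane.
\end{proof}

\section{Some examples}

We look at some special cases of the construction.

\begin{ex}[The Gorenstein case]
In Theorem \ref{cones} take $k=b=1$, so that $r=m+1$. The equation eliminates $x_3$, and $V$ is $\C^5$ with weights $(1,1,r,-1,-1)$. We get the toric Gorenstein flip with $E=\PP(1,1,r)$ and one singular point of type $\frac1r(1,1,-1,-1)$, which appears in \cite[Corollary 2.4]{T}. The flips of the Main Theorem continue this series to all indices.
\end{ex}

\begin{ex}[Line arrangements]\label{lines}
In Theorem \ref{cones} take $m=b=1$, and let $\Gamma\subset\PP^2$ be a union of $d\geq 2$ distinct lines. The only singularity of $X$ is $\frac1{d+1}(1,1,1,-1)$, so $X$ is analytically $\mathbb Q$-factorial.

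The locus $E$ consists of $d$ copies of $\PP(1,1,d+1)$, and any two of them meet along a ruling. Hence all curves in $E$ are numerically proportional, even on an analytic neighborhood of $E$. The curve $E^+$ is irreducible. The negative weights are both $-1$, so $X^+$ is locally factorial and Gorenstein. Thus Theorem \ref{takagi} (3) fails even when $X^+$ is Gorenstein.
\end{ex}

\begin{ex}[A flipping curve]
Let $p,q\geq 1$. In the proof of Theorem \ref{jump}, give $u$ and $w$ the weights $-p$ and $-q$, and take the equation
\[
uw=y_1^{p+q}+x_1y_2^{p+q+1}.
\]
Then $X$ is terminal of index $2$, and $E=\PP(1,2)$ is a curve. The flipped locus is the surface $\{uw=y_1^{p+q}\}\subset\PP(1,1,p,q)$. On it $X^+$ has points of index $p$ and $q$.
\end{ex}

\begin{ex}[Smooth plane curves]\label{plane}
In Theorem \ref{cones} take $m=b=1$, and let $\Gamma$ be a smooth plane curve of odd degree $d\ge3$. Then $X$ has index $(d+1)/2$, while $\Gamma$ has gonality $d-1$. So the gonality can be larger than the index.
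\end{ex}

\begin{qn}\label{question}
Is there a function $\varphi$ with the following property? If a component of the flipping locus of a terminal $4$-fold of index $k$ is birational to $C\times\PP^1$, then $C$ has gonality at most $\varphi(k)$.

By Theorem \ref{takagi} one can take $\varphi(1)=1$, and Example \ref{plane} forces $\varphi(k)\ge2k-2$. By the Main Theorem there is no such bound for the genus when $k\ge2$. For a related bound on divisors in $3$-fold Fano fibrations, see \cite{BL}.
\end{qn}

\begin{thebibliography}{BCHM}

\bibitem[AW]{AW} M. Andreatta and J. A. Wi\'sniewski, \emph{On contractions of smooth varieties}, J. Algebraic Geom. \textbf{7} (1998), 253--312.

\bibitem[BCHM]{BCHM} C. Birkar, P. Cascini, C. D. Hacon and J. McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. \textbf{23} (2010), 405--468.

\bibitem[BL]{BL} C. Birkar and K. Loginov, \emph{Bounding non-rationality of divisors on $3$-fold Fano fibrations}, J. Reine Angew. Math. \textbf{779} (2021), 167--188.

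\bibitem[B]{B} G. Brown, \emph{Flips arising as quotients of hypersurfaces}, Math. Proc. Cambridge Philos. Soc. \textbf{127} (1999), 13--31.

\bibitem[H]{H} K. Hashizume, \emph{Full termination of MMP for klt pairs with big boundaries}, arXiv:2609.33679.

\bibitem[J]{J} Y. Ji, \emph{Termination in codimension three for flips of terminal varieties with difficulty zero}, arXiv:2612.32228.

\bibitem[Kac]{Kac} Y. Kachi, \emph{Flips from $4$-folds with isolated complete intersection singularities}, Amer. J. Math. \textbf{120} (1998), 43--102.

\bibitem[Kaw1]{Kaw1} Y. Kawamata, \emph{Small contractions of four dimensional algebraic manifolds}, Math. Ann. \textbf{284} (1989), 595--600.

\bibitem[Kaw2]{Kaw2} Y. Kawamata, \emph{On the length of an extremal rational curve}, Invent. Math. \textbf{105} (1991), 609--611.

\bibitem[Kaw3]{Kaw3} Y. Kawamata, \emph{The minimal discrepancy coefficients of terminal singularities in dimension three}, appendix to V. V. Shokurov, \emph{$3$-fold log flips}, Russian Acad. Sci. Izv. Math. \textbf{40} (1993), 95--202.

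\bibitem[KMM]{KMM} Y. Kawamata, K. Matsuda and K. Matsuki, \emph{Introduction to the minimal model problem}, Adv. Stud. Pure Math. \textbf{10} (1987), 283--360.

\bibitem[Ko]{Ko} J. Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge Tracts in Math. \textbf{200}, 2013.

\bibitem[KM1]{KM1} J. Koll\'ar and S. Mori, \emph{Classification of three-dimensional flips}, J. Amer. Math. Soc. \textbf{5} (1992), 533--703.

\bibitem[KM2]{KM2} J. Koll\'ar and S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Tracts in Math. \textbf{134}, 1998.

\bibitem[R]{R} M. Reid, \emph{What is a flip?}, unpublished notes, 1992.

\bibitem[S]{S} V. V. Shokurov, \emph{Prelimiting flips}, Proc. Steklov Inst. Math. \textbf{240} (2003), 75--213.

\bibitem[T]{T} H. Takagi, \emph{The existence of Gorenstein terminal fourfold flips}, arXiv preprint, 1999.

\bibitem[Th]{Th} M. Thaddeus, \emph{Geometric invariant theory and flips}, J. Amer. Math. Soc. \textbf{9} (1996), 691--723.

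\end{thebibliography}
\end{document}
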